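\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}
\title{PDF combinations for the LHC with guaranteed coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The PDF4LHC prescriptions turn the differences between PDF sets into an uncertainty, but it has not been established how often the resulting band contains the true cross section. We find the exact worst-case coverage when the quoted errors of the sets are arbitrarily correlated and each set has a further, independent error of unknown size. The three-set rule used for PDF4LHC21 guarantees $66.7\%$ at a nominal $68.3\%$ and $89.1\%$ at a nominal $95\%$. Multiplying the between-set covariance by a constant gives the nominal coverage, and we find the smallest such constant. For four or more sets the new band is also narrower than the present one at both levels, by up to $41\%$ for six sets.
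\end{abstract}

\section{Introduction}

The first PDF4LHC recommendation took the envelope of the predictions of three PDF sets~\cite{Botje}. Cooper-Sarkar~\cite{ACS} compared the $W^+$ cross sections at 7 TeV from six groups and concluded that this envelope might fail to cover the PDF uncertainty. She traced the spread to the data sets, to $\alpha_s(M_Z)$, to the heavy quark treatment and to choices of parametrisation and model, and argued that the last of these would remain after any benchmarking. Differences between the groups are indeed still visible in 2026~\cite{CT25}.

The envelope has since been replaced by an equal-weight mixture of Monte Carlo replicas~\cite{WT,FW}. This is the basis of the three-set combinations PDF4LHC15~\cite{P15} and PDF4LHC21~\cite{P21}, the current standard, and of the two-set combination at approximate N$^3$LO (aN$^3$LO)~\cite{N3LO}. If $K$ sets predict $X_i\pm\sigma_i$, the mixture has mean $\bar X$ and variance $\bar\sigma^2+B$, where
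\[
\bar X=\frac1K\sum_i X_i,\qquad \bar\sigma^2=\frac1K\sum_i\sigma_i^2,\qquad B=\frac1K\sum_i(X_i-\bar X)^2 .
\]
This does not settle the question raised in ref.~\cite{ACS}, for three reasons. Firstly, the sets share most of their data, and Ball, Forte and Stegeman~\cite{BFS} find that their correlations cannot be used reliably in a combination. Secondly, $B$ is estimated from very few sets. Thirdly, the errors which the groups leave out of $\sigma_i$ need not be of equal size.

We allow for all three effects at once and prove that the band
\begin{equation}
\bar X\pm z\sqrt{\bar\sigma^2+\kappa B}
\label{rule}
\end{equation}
has at least its nominal coverage, where $z$ is the usual Gaussian quantile and $\kappa$ is given in Table~\ref{tab:kappa}. Neither the coefficient of $\bar\sigma^2$ nor that of $B$ can be lowered. The present prescription corresponds to $\kappa=1$, so at these levels it is too narrow for two or three sets and needlessly wide for four or more.

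\begin{table}[htbp]
\begin{center}
\begin{tabular}{lccccc}
\hline
Number of sets $K$ & 2 & 3 & 4 & 5 & 6\\
\hline
$68.3\%$ ($z=1$) & 3.376 & 1.059 & 0.628 & 0.447 & 0.347\\
$95\%$ ($z=1.96$) & 42.03 & 2.410 & 0.879 & 0.502 & 0.345\\
$68.3\%$, unquoted errors of equal variance & 3.376 & 0.873 & 0.478 & 0.326 & 0.247\\
\hline
\end{tabular}
\caption{The smallest $\kappa$, rounded up, for which the band (\ref{rule}) always has its nominal coverage under the assumptions of Section~\ref{sec:cov}.}
\label{tab:kappa}
\end{center}
\end{table}

The closest earlier results come from statistics. Bakirov and Sz\'ekely~\cite{BS} found the worst case of Student's test for independent Gaussian variables of unequal variance, and Ibragimov and M\"uller~\cite{IM} applied it to the combination of a few estimates. That is our problem with the correlated errors absent, and the coefficients of $B$ which we obtain are their critical values. Banerjee~\cite{Ban} showed that intervals from independent Gaussian samples may be added in quadrature. What is new here is that the same coefficients remain sufficient when an arbitrarily correlated error is added. Such an error enters both $\bar X$ and $B$, and it correlates the sets, so that neither earlier result applies. The errors-on-errors method of Cowan~\cite{Cowan}, recently applied to the HERA fit~\cite{EoE}, is complementary: it assigns a distribution to the uncertain variances, whereas we take the worst case.

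\section{Coverage of a combined PDF}
\label{sec:cov}

Let us first state the assumptions. Let $\theta$ be the true value of an observable, let $K\ge2$, and write
\[
X_i=\theta+e_i+b_i .
\]
The errors $e_i$ are those which the groups account for, including any shared uncertainty from $\alpha_s(M_Z)$ or $m_c$ which is put into $\sigma_i$. They are jointly Gaussian with zero mean. Their covariance matrix $E$ is arbitrary, except that $\tr E\le\sum_i\sigma_i^2$. The $\sigma_i$ are treated as fixed positive numbers.

The errors $b_i$ are the unquoted effects of each group's own choices. They are independent of each other and of the $e_i$, and they are Gaussian with zero mean and arbitrary unknown variances $d_i\ge0$. Since our bounds hold for all $d_i$, they also hold if the $d_i$ are random. This covers Student, Laplace and Cauchy distributions for the $b_i$. An unquoted bias common to all the groups is excluded, as it must be, since it cannot be distinguished from a change of $\theta$.

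Now consider the band $(\theta-\bar X)^2\le a\bar\sigma^2+cB$, with $a>0$ and $c>1/(K-1)$. Eq.~(\ref{rule}) has $a=z^2$ and $c=\kappa z^2$. Let $M$ be the supremum, over $E$ and the $d_i$, of the probability that the band misses $\theta$. Define
\[
R=\frac{Kc}{1+c}\in(1,K),\qquad c_k=\frac{R}{k-R},
\]
so that $c_K=c$, and
\[
P_G=\Prob(Z^2>a),\qquad P_k=\Prob\left(Z^2>c_k\,\chi^2_{k-1}\right).
\]
Here $Z$ is a standard Gaussian variable independent of $\chi^2_{k-1}$, and $k>R$ is real. We set $P_k=0$ for $k\le R$. Our main result is
\begin{equation}
\boxed{\ \max\Big\{P_G,\ \max_{k=2,\dots,K}P_k\Big\}\ \le\ M\ \le\ \max\Big\{P_G,\ \sup_{2\le k\le K}P_k\Big\}\ }
\label{main}
\end{equation}
where $k$ is an integer on the left and real on the right. We show in Section~\ref{sec:kappa} that the two sides coincide in all the cases we use.

To obtain the lower bound, set $\theta=0$ and let $\one=(1,\dots,1)^T$. Then
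\[
\bar X^2-cB=\frac cK\,X^TAX,\qquad A=\frac{\one\one^T}{R}-I ,
\]
so a miss is the event $X^TAX>aK\bar\sigma^2/c$. If $E=\bar\sigma^2\one\one^T$ and all $d_i=0$, its probability is $P_G$. If $E=0$, and $k>R$ of the $d_i$ are equal and tend to infinity while the others vanish, its probability tends to $\Prob\big((k/R-1)Z^2>\chi^2_{k-1}\big)=P_k$. The upper bound is proved in the next two sections.

\section{Correlated errors}

The aim of this section is to replace all the unknown correlations by a single inequality, eq.~(\ref{key}). We use the abbreviations
\[
\rho=R-1,\qquad \beta=\rho/R,\qquad m=K-R=R/c .
\]
The covariance of $X$ is $\Sigma=D+E$, with $D=\mathrm{diag}(d_i)$. It is enough to bound the probability of the larger event $X^TAX>a\tr E/c$. This event is open, so we may assume that all $d_i>0$ and obtain the general case as a limit.

The matrix $A$ has one eigenvalue $1/c$ and $K-1$ eigenvalues $-1$. Hence
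\[
X^TAX=\lambda Z_0^2-\sum_{j=1}^{K-1}\mu_jZ_j^2 ,
\]
with $\lambda,\mu_j>0$ and independent standard Gaussian $Z_j$. The numbers $\lambda$ and $-\mu_j$ are the min-max values of $x^TAx/x^T\Sigma^{-1}x$. When $\Sigma$ decreases in the matrix ordering, this quotient keeps its sign and does not grow in modulus. Thus neither $\lambda$ nor the ordered $\mu_j$ can increase. The matrix determinant lemma, applied to $\det(I-sA\Sigma)$, gives
\begin{equation}
(1-s\lambda)\prod_j(1+s\mu_j)=\det(I+s\Sigma)\Big[1-\frac sR\,\one^T\Sigma(I+s\Sigma)^{-1}\one\Big].
\label{det}
\end{equation}
We choose units in which $\lambda=1$. By eq.~(\ref{det}) this is equivalent to
\begin{equation}
\one^T\Sigma(I+\Sigma)^{-1}\one=R,\qquad\text{that is,}\qquad \one^T(I+\Sigma)^{-1}\one=m .
\label{norm}
\end{equation}

Next we reduce $E$ to rank one. Put $u=(I+\Sigma)^{-1}\one$ and $v=Eu/\sqrt{u^TEu}$, with $v=0$ if $Eu=0$. Then $vv^T\preceq E$ and $vv^Tu=Eu$. Replacing $E$ by $vv^T$ therefore leaves $u$ unchanged, and with it eq.~(\ref{norm}) and $\lambda=1$. It does not increase the $\mu_j$ or $\tr E$, so it does not decrease the probability. From now on $E=vv^T$ and $T=\sum_iv_i^2$, and we have to bound
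\begin{equation}
\Pi=\Prob\Big(Z_0^2>\frac{aT}{c}+\sum_j\mu_jZ_j^2\Big).
\label{Pi}
\end{equation}
We shall show that, whatever $D$ and $v$ may be,
\begin{equation}
\sum_{j=1}^{K-1}\frac{1}{\eta+\beta\mu_j}\le m,\qquad\text{where }\ \eta=1+\beta T .
\label{key}
\end{equation}

Firstly we express the left side through $\Sigma$. By eq.~(\ref{norm}), $p=R^{-1/2}[\Sigma(I+\Sigma)^{-1}]^{1/2}\one$ is a unit vector and the bracket in eq.~(\ref{det}) equals $(1-s)\,p^T(I+s\Sigma)^{-1}p$. Cancelling $1-s$ and putting $s=\beta/y$ gives
\[
\prod_j(y+\beta\mu_j)=\det(yI+\beta\Sigma)\;p^T(yI+\beta\Sigma)^{-1}p .
\]
Take the logarithmic derivative at $y=\eta$ and write $W=(\eta I+\beta\Sigma)^{-1}$. The Cauchy-Schwarz inequality gives
\[
\sum_j\frac1{\eta+\beta\mu_j}=\tr W-\frac{p^TW^2p}{p^TWp}\le\tr W-p^TWp .
\]
Now $(\eta-\beta)\,\Sigma(I+\Sigma)^{-1}W=\eta W-(I+\Sigma)^{-1}$. Hence $p^TWp=(\eta\,\one^TW\one-m)/\zeta$, with $\zeta=R(\eta-\beta)=1+\beta RT$. Eq.~(\ref{key}) therefore follows from
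\begin{equation}
\zeta\tr W-\eta\,\one^TW\one\le m\beta RT .
\label{step1}
\end{equation}

Secondly we eliminate the direction of $v$. Define
\[
w_i=\frac{1}{1+\beta(d_i+T)},\qquad \Gamma=1+\beta\sum_iw_iv_i^2,\qquad N=mR-\rho\sum_iw_i .
\]
The Sherman-Morrison formula gives $W_{il}=w_i\delta_{il}-\beta w_iv_iw_lv_l/\Gamma$. Using $\zeta-\eta=\beta\rho T$ and $T\Gamma=\sum_iv_i^2(1+\beta Tw_i)$, eq.~(\ref{step1}) becomes
\[
\eta\Big(\sum_iw_iv_i\Big)^2\le\sum_iw_i^2v_i^2\,(U_i+\beta TV_i),\qquad U_i=1+\frac N{w_i^2},\quad V_i=R+\frac N{w_i}.
\]
We show below that $N>0$. By Cauchy-Schwarz the last inequality then holds if $\sum_i\eta/(U_i+\beta TV_i)\le1$. By convexity,
\[
\frac{\eta}{U_i+\beta TV_i}\le\frac1\eta\Big(\frac1{U_i}+\frac{\beta T}{V_i}\Big),
\]
so it is enough to prove
\begin{equation}
\sum_i\frac{w_i}{Rw_i+N}\le1,\qquad\sum_i\frac{w_i^2}{w_i^2+N}\le1 .
\label{step2}
\end{equation}

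Lastly we use the normalisation. Since $\Sigma\preceq D+TI$, eq.~(\ref{norm}) implies $\sum_i(1+d_i+T)^{-1}\le m$. This may be written as
\[
\sum_i\epsilon_i\ge1,\qquad\epsilon_i=\frac{d_i+T}{R(1+d_i+T)}=\frac{1-w_i}{R-w_i}.
\]
Let $\bar w$ and $\overline{w^2}$ be the averages of $w_i$ and $w_i^2$. The function $(1-w)/(R-w)$ is concave and decreasing on $[0,1]$. Hence $K(1-\bar w)\ge R-\bar w$, that is, $(K-1)\bar w\le m$. It follows that
\[
N-m\bar w=R\,[\,m-(K-1)\bar w\,]\ge0 .
\]
Thus $N>0$, and by concavity the first sum in eq.~(\ref{step2}) is at most $K\bar w/(R\bar w+N)\le1$.

For the second sum, the identity $\epsilon_i(R^2-w_i^2)=R-\rho w_i-w_i^2$ gives
\[
N=K\overline{w^2}+\sum_i\epsilon_i(R^2-w_i^2)-R^2 .
\]
Both $\epsilon_i$ and $R^2-w_i^2$ decrease with $w_i$, so Chebyshev's sum inequality gives
\[
\sum_i\epsilon_i(R^2-w_i^2)\ge\Big(\sum_i\epsilon_i\Big)\big(R^2-\overline{w^2}\big)\ge R^2-\overline{w^2}.
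\]
Hence $N\ge(K-1)\overline{w^2}$. By concavity in $w_i^2$ the second sum is at most $K\overline{w^2}/(\overline{w^2}+N)\le1$. This proves eq.~(\ref{key}).

\section{The worst case}

If $T\ge c$, eq.~(\ref{Pi}) gives $\Pi\le P_G$ at once. Otherwise put $\gamma=1-T/c\in(0,1]$ and note that
\begin{equation}
K-1-m\eta=\rho\gamma>0 .
\label{gam}
\end{equation}
We use Craig's formula~\cite{Craig}, $\Prob(Z^2>x)=\langle e^{-sx/2}\rangle$ for $x\ge0$. Here $s=1/\sin^2\phi\ge1$ and the brackets denote the uniform average over $0<\phi<\pi/2$. It gives
\[
\Pi=\Big\langle e^{-(1-\gamma)as/2}\prod_j(1+s\mu_j)^{-1/2}\Big\rangle,
\]
\[
P_G=\big\langle e^{-as/2}\big\rangle,\qquad P_k=\big\langle(1+sc_k)^{-(k-1)/2}\big\rangle .
\]

We maximise $\Pi$ at fixed $T$ over all $\mu_j\in[0,\infty]$ which obey eq.~(\ref{key}). The idea of varying two parameters at a time is taken from ref.~\cite{BS}. In the variables $r_j=1/(\eta+\beta\mu_j)$ the allowed region is the compact set $0\le r_j\le1/\eta$, $\sum_jr_j\le m$. The function $\Pi$ is continuous, vanishes if any $r_j=0$, and otherwise increases with each $r_j$. By eq.~(\ref{gam}) a maximum therefore has all $r_j>0$ and $\sum_jr_j=m$.

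Suppose that at a maximum $r_1\ne r_2$ and both are below $1/\eta$. Vary them with $r_1+r_2$ fixed. Since
\[
1+s\mu_j=\frac{s}{\beta r_j}+1-\frac{s\eta}{\beta},
\]
the product $(1+s\mu_1)(1+s\mu_2)$ is an affine function of $\xi=1/(r_1r_2)$. Its slope vanishes for at most one $s\ge1$, so $\Pi$ is strictly convex in $\xi$. But $\xi$ can be moved in both directions, which is a contradiction.

Thus at a maximum some number $n$ of the $\mu_j$ have a common value $\mu>0$, with $1\le n\le K-1$, and the others vanish. With eq.~(\ref{gam}) the constraint becomes $n\beta\mu=\rho\gamma(\eta+\beta\mu)$, so that
\[
n>\rho\gamma,\qquad\mu=\frac{R\eta\gamma}{n-\rho\gamma}.
\]
We claim that there is a real $k\in[2,K]$, with $k>R$, for which
\begin{equation}
(1+s\mu)^n\ge(1+sc_k)^{\gamma(k-1)}\qquad\text{for all }s>0 .
\label{dom}
\end{equation}
If $n\le\gamma(K-1)$ take $k=1+n/\gamma$. Then the exponents agree and $\mu=\eta c_k\ge c_k$. If $n>\gamma(K-1)$ take $k=K$. Then $n\le K-1$ and eq.~(\ref{gam}) give
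\[
n\mu=\frac{R\eta\gamma}{1-\rho\gamma/n}\ge\frac{R\eta\gamma(K-1)}{K-1-\rho\gamma}=\gamma(K-1)c ,
\]
and eq.~(\ref{dom}) follows because $(1+y/x)^x$ increases with both $x$ and $y$. H\"older's inequality now gives
\[
\Pi\le P_G^{\,1-\gamma}P_k^{\,\gamma}\le\max\{P_G,P_k\},
\]
which completes the proof of eq.~(\ref{main}).

The case in which all the $d_i$ are known to have a common value $d$ is much simpler. With $T=\tr E$ we have $dI\preceq\Sigma\preceq(d+T)I$, so in any units $\mu_j\ge d$ and $\lambda\le(d+T)/c$. Putting $\gamma=d/(d+T)$, the probability of a miss is at most
\[
\big\langle e^{-(1-\gamma)as/2}(1+s\gamma c)^{-(K-1)/2}\big\rangle\le P_G^{\,1-\gamma}P_K^{\,\gamma},
\]
since $1+s\gamma c\ge(1+sc)^\gamma$. The examples of Section~\ref{sec:cov} then show that, for every $c>0$,
\begin{equation}
M=\max\{P_G,P_K\}\qquad\text{for equal }d_i .
\label{equal}
\end{equation}

\section{The value of $\kappa$}
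\label{sec:kappa}

It remains to locate the supremum over real $k$ in eq.~(\ref{main}). We have $P_k=\Prob(Y>R)$, where $Y=kZ^2/(Z^2+\chi^2_{k-1})$ has mean 1 and density $q(y)\propto y^{-1/2}(1-y/k)^{(k-3)/2}$ on $(0,k)$. In particular
\[
P_2=\frac2\pi\arccos\sqrt{R/2},\qquad P_3=1-\sqrt{R/3}.
\]
Let $R_{68}=1.54294$ be the value at which $P_2=\Prob(Z^2>1)=0.31731$. We need three facts.
\begin{itemize}
\item[(a)] If $R=3/2$ or $R=R_{68}$, then $P_k\le P_2$ for all $k\ge2$.
\item[(b)] If $2.16\le R<3$, then $P_k\le P_3$ for all $k\le3$.
\item[(c)] If $R\ge3$, then $P_k$ is non-decreasing in $k$.
\end{itemize}
The threshold in (c) is known for integer $k$~\cite{BS}.

For (a) and (b) put $\nu=k-1$ and $g=1+(s-1)R\ge1$. Then $P_k=\Theta(\nu)\,e^{-H(\nu)/2}$, with
\[
\Theta(\nu)=\Big\langle\Big(\frac{\nu+g}{\nu+1}\Big)^{-\nu/2}\Big\rangle,\qquad H(\nu)=\nu\ln\frac{\nu+1}{\nu-\rho}.
\]
The second derivative of $\nu\ln(\nu+g)$ is $[1-g^2/(\nu+g)^2]/\nu$, which decreases with $g>0$. So $\Theta$ is an average of log-convex functions and is itself log-convex. Also $\nu H''=\rho^2/(\nu-\rho)^2-1/(\nu+1)^2$, so $H$ is convex on $\rho<\nu\le2$ whenever $\rho\ge1/2$. We can thus bound $\ln\Theta$ above by a chord and $H$ below by a tangent.

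In case (a), for $2\le k\le3$, the chord on $[1,2]$ and the tangent at $\nu=1$ give
\[
2\ln\frac{P_k}{P_2}\le(k-2)\Big[2\ln\frac{P_3}{P_2}+\big(H(2)-H(1)\big)-H'(1)\Big].
\]
The bracket is $-0.259+0+0.114<0$ at $R=3/2$ and $-0.230-0.032+0.212<0$ at $R=R_{68}$. For $k\ge3$ the variable $\sqrt Y$, given a random sign, is unimodal about zero with unit variance. Gauss's inequality~\cite{Gauss} states that the square of such a variable exceeds $R\ge4/3$ with probability at most $4/(9R)$. This is below $0.297$, and so below $P_2$, in both cases.

In case (b) put $x=R/3\ge0.72$. We have $\Theta(2)=1/(1+\sqrt x)$ and $\Theta(\rho)=\langle s^{-\rho/2}\rangle\le\langle s^{-1/2}\rangle=2/\pi$. For $R<k\le3$ the chord on $[\rho,2]$ and the tangent at $\nu=2$ give
\[
2\ln\frac{P_k}{P_3}\le-\frac{3-k}{1-x}\Big[\frac{2x}3+(1-x)\ln(1-x)-\frac23\ln\frac{2(1+\sqrt x)}{\pi}\Big].
\]
The bracket equals $0.015$ at $x=0.72$. Its derivative, $-\frac13-\ln(1-x)-1/(3\sqrt x+3x)$, is positive for $x\ge0.72$, so the bracket stays positive.

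In case (c) we need only consider $k>R\ge3$, for which $q$ vanishes at $y=k$. Then $\partial_kP_k=\int_R^kqL\,dy$, where $L=\partial_k\ln q$ has zero mean and $\partial_yL=(y-3)/[2(k-y)^2]$. Put
\[
\psi=\frac{y(y-3)}{2k(k-3)},\qquad F=L+\frac{\partial_y(q\psi)}{q}.
\]
Since $q\psi$ vanishes at both ends, $F$ also has zero mean. It is increasing, because
\[
\partial_yF=\frac{y-3}{2(k-y)^2}+\frac{(k-y)^2-(k-3)^2}{4(k-3)(k-y)^2}=\frac{(y-3)^2}{4(k-3)(k-y)^2}.
\]
Hence $\partial_kP_k=\int_R^kqF\,dy+q(R)\psi(R)\ge0$.

We can now read off the constants. At $68.3\%$, eq.~(\ref{main}) and (a) show that the band has its nominal coverage if and only if $a\ge1$ and $R\ge R_{68}$. For every $K\ge2$ this gives
\[
\kappa_{68}=\frac{R_{68}}{K-R_{68}} .
\]
At $95\%$, or at any higher level, the condition is $a\ge z^2$ and $c\ge t^2/(K-1)$, where $t$ is the two-sided Student quantile for $K-1$ degrees of freedom. Thus
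\begin{equation}
\kappa=\frac{t^2}{(K-1)z^2}.
\label{student}
\end{equation}
For $K=2$ this is immediate from eq.~(\ref{main}). For $K=3$ it follows from (b), which applies at all levels from $85\%$ upwards. For $K\ge4$ it follows from (c): at $R=3$ we have $P_K\ge P_4=0.058$, so the required $R$ exceeds 3. For equal $d_i$, eq.~(\ref{equal}) gives eq.~(\ref{student}) at every level. This accounts for all of Table~\ref{tab:kappa}. At other levels the right side of eq.~(\ref{main}) still provides a valid $\kappa$, but we have not shown it to be the smallest.

The same results give the exact worst-case coverage of the present prescription, $a=c=z^2$, at the levels shown in Table~\ref{tab:cov}. It is $z/\sqrt{1+z^2}$ for three sets and $(2/\pi)\arctan z$ for two, where the case $K=2$, $z=1$ follows by letting $c$ decrease to 1.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{lcccc}
\hline
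Nominal level (\%) & 68.3 & 90 & 95 & 99.73\\
\hline
Three-set mixture (PDF4LHC15, PDF4LHC21) & 66.7 & 85.4 & 89.1 & 94.9\\
Two-set mixture (aN$^3$LO) & 50.0 & 65.2 & 70.0 & 79.5\\
\hline
\end{tabular}
\caption{The exact worst-case coverage, in per cent, of $\bar X\pm z\sqrt{\bar\sigma^2+B}$.}
\label{tab:cov}
\end{center}
\end{table}

The one-sigma band of PDF4LHC21 is thus close to correct. It needs widening by at most $3\%$, and it can be narrowed by up to $6.6\%$ if the three groups are taken to have unquoted errors of equal variance. Scaling it to higher confidence levels is not safe.

The doubt about the envelope in ref.~\cite{ACS} can also be made quantitative. When the $d_i$ are all large the envelope misses $\theta$ whenever the $b_i$ have a common sign. A three-set envelope therefore cannot guarantee more than $75\%$, whatever the level of the bands which enter it. The same holds for intervals formed from percentiles of the mixture, since these lie inside the envelope. On the other hand, if the one-sigma envelope is $X_0\pm h$, then $|X_i-X_0|+\sigma_i\le h$ for every $i$, and so $\bar\sigma^2+B\le h^2$. Our $68.3\%$ band is never wider than this envelope when $\kappa\le1$.

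\section{Combined PDFs and predictions for the Higgs}

The band (\ref{rule}) can be supplied as a single PDF set without any refitting. Let $f_i$ be the mean of the replicas of set $i$ and let $\bar f$ be the average of the $f_i$. Before merging, shift every replica of set $i$ by
\[
(\sqrt\kappa-1)(f_i-\bar f).
\]
This keeps the central value and the covariance within each set, and multiplies the covariance between the sets by $\kappa$. It preserves the sum rules, and also the evolution equations if the sets share them. Positivity is not automatic. The usual Hessian reduction can then be applied. With the $95\%$ value of $\kappa$, one set is valid at both of the levels in Table~\ref{tab:kappa}.

The guarantee holds for each observable separately, to the extent that linear error propagation is accurate. The observable and the sets must be chosen without reference to the observed spread. We make no claim about uncertainties after profiling.

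The change matters most for the two-set aN$^3$LO combination. For gluon fusion at 13.6 TeV, with QED effects in the PDFs, ref.~\cite{N3LO} quotes $44.20$ pb with a PDF uncertainty of $1.7\%$ for the combination, and $44.62$ pb for NNPDF4.0 alone. Taking the difference as $\sqrt B$, which is $0.95\%$, the uncertainty with guaranteed $68.3\%$ coverage is
\[
\sqrt{1.7^2+2.376\times0.95^2}\;\%\approx2.2\%.
\]
At $95\%$ the band becomes about $\pm12\%$. Two sets say very little about the tails of their unquoted errors, and a third independent aN$^3$LO fit would reduce $\kappa$ at this level from 42 to 2.4.

\section{Comparison to LHC data}

Finally we return to $W^+$ production at 7 TeV. CMS~\cite{CMS} give NNLO predictions for the fiducial $W^+\to e^+\nu$ cross section from four PDF sets at $\alpha_s(M_Z)=0.118$. With their PDF uncertainties these are $3361^{+93}_{-94}$ pb for CT14, $3574^{+63}_{-94}$ pb for HERAPDF2.0, $3407^{+92}_{-74}$ pb for MMHT14 and $3345\pm70$ pb for NNPDF3.0. Averaging the upper and lower errors gives $\bar X=3422$ pb, $\bar\sigma=81.7$ pb and $\sqrt B=90.8$ pb.

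The envelope of the four sets is $3452\pm185$ pb and their mixture gives $3422\pm122$ pb. Eq.~(\ref{rule}) gives $3422\pm109$ pb, with at least $68.3\%$ coverage under the assumptions of Section~\ref{sec:cov}. The measured value is $3404\pm152$ pb. It agrees with all three, with or without the electroweak correction of $-36$ pb, and is not precise enough to discriminate between them.

These examples use only published predictions, and we have performed no new fit. The assumption that the unquoted errors of different groups are independent and centred on zero cannot be checked from the predictions themselves. Closure tests shared between the groups would be the natural way to examine it. See the review of Cruz-Mart\'inez~\cite{CM} for the status of closure testing.

\end{document}
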